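\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\OO{\mathcal{O}}
\newcommand\LL{\mathcal{L}}
\DeclareMathOperator{\ram}{ram}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{prop}{Proposition}

\title{Totally real alternating extensions of $\QQ$ with two ramified primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conjecture of Boston and Markin predicts that each alternating group $A_n$ is the Galois group of a totally real field in which a single prime ramifies. We show that two primes suffice whenever $n$ is divisible by $4$. The fields are given by explicit polynomials. One ramified prime is a value of a binary quadratic form with a square as its second argument, and the other is found by averaging over the modulus of a cover with four branch points. The same result follows for the double cover of $A_n$.
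\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a non-trivial finite group, and let $\ram(G)$ be the least number of places that ramify in a Galois extension of $\QQ$ with group $G$. The infinite place is counted, so a field that is not totally real uses up one place. If $d(G)$ is the least number of generators of the abelianization of $G$, then class field theory and Minkowski's theorem give $\ram(G)\geq\max(1,d(G))$. Boston and Markin \cite{BM} proposed that this bound is sharp.

\begin{conjecture}\label{conj}
For every non-trivial finite group $G$, we have $\ram(G)=\max(1,d(G))$.
\end{conjecture}

Minimal ramification is known for semiabelian nilpotent groups \cite{KNS}, and fields of small degree with one ramified prime have been tabulated by Jones and Roberts \cite{JR}. For the symmetric groups, Plans \cite{Plans} deduced from Schinzel's hypothesis that one finite prime is enough. Bary-Soroker and Schlank \cite{BSS} proved unconditionally that $\ram(S_n)\leq 4$, by specializing a cover with three branch points with the help of the Green--Tao--Ziegler theorem.

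For $A_n$, Conjecture \ref{conj} asks for a totally real field with one ramified prime. Totally real $A_n$-fields can be obtained from the covers of Mestre \cite{Mestre}, which also allow one to avoid ramification at any given finite set of primes \cite{PV}. But the number of branch points of these covers grows with $n$, and so does the resulting bound on the number of ramified primes. Covers with three branch points do not help, as they have no totally real fibres for such groups (see \cite[\S 8.4]{Serre}). As far as we know, it has been open whether totally real $A_n$-fields with a bounded number of ramified primes exist for arbitrarily large $n$. We show that they do, with the bound $2$.

\begin{theorem}\label{main}
Let $n$ be a positive multiple of $4$. There are infinitely many totally real Galois extensions $N/\QQ$ with group $A_n$ in which exactly two primes $p$ and $q$ ramify, both tamely. In particular,
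$$\ram(A_n)\leq 2.$$
For large $Y$, the number of primes $p\leq Y$ that occur together with some $q<p$ is $\gg_n Y^{3/4}/\log Y$.
\end{theorem}

Our fields are fibres of a cover of the line with four branch points. Two of these are conjugate over $\QQ(\sqrt{1-n})$ and account for $p$. The other two are rational, with inertia of order $2$. Each branch point gives a binary form whose prime divisors may ramify (compare \cite{Beck}), so we have one quadratic form and two linear forms to control. Theorems of the kind proved by Green and Sawhney \cite{GS} and by Achenjang and Woo \cite{AW} make all three forms prime. To save a prime, we instead make the first linear form a square. Then $p$ has to be of the shape
$$p=F(x,u^2)$$
for a binary quadratic form $F$. Such primes are supplied by Xiao's extension \cite{Xiao} of the theorem of Friedlander and Iwaniec \cite{FI} on $x^2+u^4$.

The second linear form must be prime at the same time, and we cannot arrange this for any one cover. However, our cover moves in a family, and it can be normalized so that only the second linear form depends on the parameter. The following proposition lets us choose the parameter after $p$ has been found.

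\begin{prop}\label{average}
Let $P,Q\in\ZZ[j]$ be non-constant polynomials with no common complex root. Call a pair of integers $(x,u)$ \emph{admissible} if no prime divides $P(j)x+Q(j)u^2$ for all integers $j$. There is a constant $C\geq 7$ with the following property. Let $B$ be large and put $I=(\log B)^C$. For all but
$$O\bigl(B^{3/2}(\log B)^{-2}\bigr)$$
admissible pairs with $|x|\leq B$ and $1\leq u\leq B^{1/2}$, there is an integer $j\in(I,2I]$ such that $|P(j)x+Q(j)u^2|$ is prime. Both $C$ and the implied constant depend only on $P$ and $Q$.
\end{prop}

This is a form of Schinzel's hypothesis on average. Like the theorem of Skorobogatov and Sofos \cite{SS}, it is proved by a second moment estimate, although here only two coefficients vary and one of them is a square. Its exceptional set is smaller than the set of pairs for which $F(x,u^2)$ is prime.

Theorem \ref{main} has two consequences for other groups.

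\begin{corollary}\label{cover}
Let $n$ be a positive multiple of $4$, and let $\widetilde A_n$ be the non-split double cover of $A_n$. Then $\widetilde A_n$ is the Galois group of infinitely many totally real extensions of $\QQ$ with exactly two ramified primes.
\end{corollary}

\begin{corollary}\label{allgroups}
Every finite group is the Galois group of an extension $N/K$ of totally real number fields such that $N/\QQ$ is tame and ramified at only two primes.
\end{corollary}

We do not prove Conjecture \ref{conj} for these groups: our bound exceeds the conjectured value by one. The construction also uses the assumption $4\mid n$, and we make no claim for other degrees.

Section 2 constructs the fields, and Section 3 deduces Theorem \ref{main} and its corollaries. Sections 4--6 contain the proof of Proposition \ref{average}.

\section{A family of polynomials}
Throughout Sections 2 and 3 we write
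$$n=2k,\qquad m=n-1,\qquad D=m^m,$$
where $k\geq 2$ is even. Thus $D\equiv m\equiv 3\bmod 4$.

\subsection{Critical values}
Let $\alpha$, $\beta$ and $X$ be indeterminates, and let $\zeta$ and $\bar\zeta$ be the roots of $Z^2-XZ+\alpha\beta$. Put $\omega=\zeta^{k-1}(\zeta-\alpha)$ and $\bar\omega=\bar\zeta^{k-1}(\bar\zeta-\alpha)$, and define
$$H=\omega+\bar\omega,\qquad J=\frac{\omega-\bar\omega}{\zeta-\bar\zeta},\qquad E=\alpha+\beta-X,\qquad M=n\beta+(n-2)\alpha-mX.$$
These are homogeneous elements of $\ZZ[\alpha,\beta,X]$, and $H$ is monic of degree $k$ in $X$. Up to scaling, $H$ and $J$ are Bernstein--Szeg\H{o} polynomials \cite[\S 2.6]{Szego}. In this section a dash denotes the derivative with respect to $X$.

\begin{lemma}\label{identities}
We have
\begin{align}
H^2-(X^2-4\alpha\beta)J^2&=4\alpha^k\beta^{k-1}E,\label{id1}\\
2EH'+H&=JM,\label{id2}\\
2(X^2-4\alpha\beta)EJ'+(2XE+X^2-4\alpha\beta)J&=HM.\label{id3}
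\end{align}
\end{lemma}
\begin{proof}
The left side of \eqref{id1} is $4\omega\bar\omega$, and $(\zeta-\alpha)(\bar\zeta-\alpha)=\alpha E$. This proves \eqref{id1}. Next, $\zeta'=\zeta/(\zeta-\bar\zeta)$ and $E=(\zeta-\alpha)(\beta-\zeta)/\zeta$, so
$$(\zeta-\bar\zeta)(2E\omega'+\omega)=\omega\left(\frac{2(\beta-\zeta)(k\zeta-(k-1)\alpha)}{\zeta}+\zeta-\bar\zeta\right)=\omega M.$$
Subtracting the same identity with $\zeta$ and $\bar\zeta$ interchanged gives \eqref{id2}. Now put $T=H^2/E$. By \eqref{id2},
\begin{equation}\label{Tprime}
T'=HJM/E^2.
\end{equation}
By \eqref{id1}, $T$ differs from $(X^2-4\alpha\beta)J^2/E$ by a constant. Differentiating the latter function, comparing with \eqref{Tprime} and cancelling $J$ gives \eqref{id3}.
\end{proof}

Let $X_0=(n\beta+(n-2)\alpha)/m$ be the zero of $M$, so that $E(X_0)=(\alpha-\beta)/m$. If $\alpha=\beta$ and $X=X_0$, then $\zeta=\bar\zeta=\alpha$ and $H=0$. Hence
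$$m^kH(X_0)=(\beta-\alpha)G(\alpha,\beta)$$
for a form $G\in\ZZ[\alpha,\beta]$ of degree $k-1$. When $\alpha\beta=0$ we have $H=X^{k-1}(X-\alpha)$, and therefore
$$G(0,\beta)=n^k\beta^{k-1},\qquad G(\alpha,0)=(n-2)^{k-1}\alpha^{k-1}.$$

From now on we take
$$\alpha=s^2-16,\qquad \beta=s^2,\qquad R=\alpha^{k/2}s^{k-1},\qquad S=2G(\alpha,\beta).$$
Then $R\in\ZZ[s]$ is monic of degree $n-1$, with roots $0$ and $\pm4$. The polynomial $S\in 2\ZZ[s]$ has degree at most $n-2$, and
\begin{equation}\label{Svalues}
S(0)=-2\cdot16^{k-1}(n-2)^{k-1},\qquad S(\pm4)=2\cdot 16^{k-1}n^k.
\end{equation}
In particular, $R$ and $S$ have no common root. We will also use
\begin{equation}\label{Hvalues}
H(\alpha+\beta)=16s^{n-2},\qquad m^kH\equiv 8S \pmod{M}\ \text{ in }\ZZ[s,X].
\end{equation}
The first formula holds because $\{\zeta,\bar\zeta\}=\{\alpha,\beta\}$ at $X=\alpha+\beta$. The second holds because $m^kH$ is a polynomial in $mX$ over $\ZZ[s]$. Since $R^2=\alpha^k\beta^{k-1}$, the values of $T$ at the zeros of $H$, $J$ and $M$ are, respectively,
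\begin{equation}\label{critical}
0,\qquad 4R^2,\qquad -4S^2/D.
\end{equation}

\subsection{Double roots modulo an odd prime}
Let $s$ be an integer and $r$ an odd prime. Let $\OO$ be the ring of integers in the completion of the maximal unramified extension of $\QQ_r$. Its residue field is algebraically closed, so every unit of $\OO$ is a square. By a zero modulo $r$ we mean a zero in this residue field.

\begin{lemma}\label{Hsimple}
If $r\nmid RS$, then every zero of $H$ modulo $r$ is simple and is not a zero of $EJM$.
\end{lemma}
\begin{proof}
At such a zero, $E$ and $M$ do not vanish, by \eqref{Hvalues}. Then $J$ does not vanish, by \eqref{id1}, and so $H'$ does not vanish, by \eqref{id2}.
\end{proof}

\begin{lemma}\label{double}
Let $\tau\in\OO$ be such that $f=H^2-\tau E$ is separable. Let $\xi$ be a zero of $f$ modulo $r$ which is a simple zero of $HJM$ and is not a zero of $E$. Let $\gamma\in\OO$ be the zero of $HJM$ lifting $\xi$. Then exactly two roots of $f$ reduce to $\xi$. If $\tau-T(\gamma)$ has even valuation, they lie in $\OO$. Otherwise they are conjugate over $\OO$ and lie in $\OO[\sqrt r]$.
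\end{lemma}
\begin{proof}
We have $f=E\cdot(T-\tau)$. By \eqref{Tprime}, $T'(\gamma)=0$ and $T''(\gamma)$ is a unit. So $\xi$ has multiplicity two, and $T(\gamma+Z)-T(\gamma)=\psi(Z)^2$ for a power series $\psi\in Z\OO[[Z]]$ whose linear coefficient is a unit. Such a series has an inverse under composition. The two roots are $\gamma+\psi^{-1}\bigl(\pm\sqrt{\tau-T(\gamma)}\bigr)$.
\end{proof}

\subsection{Explicit fields with two ramified primes}
For integers $s$, $a$ and $u\neq0$, put
\begin{equation}\label{defs}
v=\frac{a^2+Du^4}{4},\qquad L=(DR^2-S^2)u^2+2RSa,\qquad \tau=\frac{u^2L}{v},
\end{equation}
and consider the monic polynomial of degree $n$
$$f=H^2-\tau E\in\QQ[X].$$
Write $U=Ra-Su^2$ and $W=Sa+DRu^2$. Expanding the squares, we find that $\tau$ differs from the last two critical values in \eqref{critical} by
\begin{equation}\label{squares}
\tau-4R^2=-\frac{U^2}{v},\qquad \tau+\frac{4S^2}{D}=\frac{W^2}{Dv}.
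\end{equation}
Moreover,
\begin{equation}\label{UW}
aU+u^2W=4vR,\qquad aW-Du^2U=4vS.
\end{equation}

\begin{prop}\label{criterion}
Let $s>4$ and $u$ be odd. Suppose that $v=2^{\rho}p$ with $\rho\in\{0,m\}$ and that $L=q$, where $p$ and $q$ are distinct positive odd primes satisfying
$$p\nmid mu(\alpha+\beta),\qquad q\nmid uRS.$$
Let $N$ be the splitting field of $f$.
\begin{enumerate}
\item[(i)] The polynomial $f$ has $n$ distinct real roots.
\item[(ii)] No prime other than $p$ and $q$ ramifies in $N$.
\item[(iii)] An inertia group at $p$ is generated by a cycle of length $n-1$.
\item[(iv)] An inertia group at $q$ is generated by a product of $k$ disjoint transpositions.
\end{enumerate}
\end{prop}
\begin{proof}
(i) We have $0<\tau\leq4R^2$ by \eqref{defs} and \eqref{squares}, and $\tau\neq 4R^2$ because $p$ divides the denominator of $\tau$. As $0<\alpha<\beta$, we may put $\zeta=\sqrt{\alpha\beta}\,e^{i\theta}$ with $0\leq\theta\leq\pi$. Then $X=2\sqrt{\alpha\beta}\cos\theta$, $E>0$, and
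$$T=4R^2\cos^2(\arg\omega).$$
Since $|\zeta|>\alpha$, a continuous branch of $\arg\omega$ runs from $0$ to $k\pi$. Hence $T$ takes the value $\tau$ at least $2k$ times.

(ii) We begin with the prime $2$. Here $2^\rho\tau$ is a $2$-adic unit. If $\rho=0$, then $f\in\ZZ_2[X]$ and $f'=2HH'+\tau\equiv1\bmod2$. If $\rho=m$, then
$$2^nf(X/2)=\bigl(2^kH(X/2)\bigr)^2-2^m\tau(2\alpha+2\beta-X)\equiv X^n+X\pmod 2.$$
In both cases $N$ is the splitting field of a monic polynomial over $\ZZ_{(2)}$ with separable reduction. So $2$ is unramified.

Now let $r\neq p,q$ be an odd prime. Then $v$ and $L$ are units in $\OO$, and $\tau\in\OO$. Simple zeros of $f$ modulo $r$ lift to $\OO$. Let $\xi$ be a multiple zero. We will show that Lemma \ref{double} applies to $\xi$, with an even valuation. Note first that \eqref{defs} gives
\begin{equation}\label{tauzero}
\tau\equiv0\bmod r\ \Longrightarrow\ r\mid u\ \Longrightarrow\ r\nmid RS.
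\end{equation}

Suppose that $H(\xi)=0$. Then $0=f'(\xi)=\tau$ in the residue field. By \eqref{tauzero} and Lemma \ref{Hsimple}, $\xi$ is a simple zero of $HJM$ and $E(\xi)\neq0$. Its lift $\gamma$ is a zero of $H$, and $\tau-T(\gamma)=u^2L/v$ has even valuation.

Suppose instead that $H(\xi)\neq0$. Then $E(\xi)\neq0$, $T(\xi)=\tau$ and $T'(\xi)=0$, so $\xi$ is a zero of $JM$. If $J(\xi)=0$, then $r\mid U$ by \eqref{id1} and \eqref{squares}. If $M(\xi)=0$, then $r\nmid m$, because $M\equiv16\bmod m$. Thus $\xi$ is the reduction of $X_0$, and $r\mid W$ by \eqref{critical} and \eqref{squares}. These two cases exclude each other. Indeed, if $r$ divided $U$ and $W$, then it would divide $R$ and $S$ by \eqref{UW}, and hence also $L$.

It follows that $\xi$ is a simple zero of $HJM$. This is clear if $M(\xi)=0$, and if $J(\xi)=0$ then $J'(\xi)\neq0$ by \eqref{id3}. By \eqref{squares}, $\tau-T(\gamma)$ is a unit times $W^2$ or $U^2$. So all roots of $f$ lie in $\OO$, and $r$ is unramified.

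(iii) The $p$-adic valuation of $\tau$ is $-1$ and $p\nmid\alpha+\beta$. Hence the Newton polygon of $f$ has vertices $(0,-1)$, $(1,-1)$ and $(n,0)$. Over the maximal unramified extension of $\QQ_p$, the polynomial $f$ is therefore the product of a linear factor and an irreducible factor of degree $m$. Since $p\nmid m$, the latter defines a cyclic extension of degree $m$.

(iv) The $q$-adic valuation of $\tau$ is $1$, so $f\equiv H^2\bmod q$. By Lemma \ref{Hsimple}, Lemma \ref{double} applies with $r=q$ and $T(\gamma)=0$ to each of the $k$ zeros of $H$ modulo $q$. The roots of $f$ thus form $k$ conjugate pairs in $\OO[\sqrt q]$.
\end{proof}

\section{Proof of Theorem \ref{main}}
We use the following case of \cite[Theorem 1.1]{Xiao}.

\begin{theorem}[Xiao]\label{xiao}
Let $F\in\ZZ[x,y]$ be a primitive positive definite quadratic form with $F(x,1)\not\equiv x(x+1)\bmod 2$. There is a constant $c_F>0$ such that the number of $(x,u)\in\ZZ^2$ for which $F(x,u^2)$ is a prime not exceeding $Y$ is asymptotic to $c_FY^{3/4}/\log Y$.
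\end{theorem}

\subsection{An auxiliary prime}
We first find congruence conditions that put a $3$-cycle into the Galois group. Fix an odd integer $s_0>4$ with $S(s_0)\neq0$, and take $s=s_0$ for the moment.

If $\tau$ is an indeterminate, then $H^2-\tau E$ is irreducible over $\QQ(\tau)$, since $H$ and $E$ are coprime. The poles of $T$ have orders $n-1$ and $1$, so the Galois group contains a cycle of length $n-1$ and is doubly transitive. The three numbers \eqref{critical} are distinct, so by \eqref{Tprime} the monodromy around $-4S^2/D$ is a transposition. Hence the group is $S_n$.

Now let $a$ be an indeterminate and define $\tau$ by \eqref{defs} with $u=1$. The field $\QQ(a)$ has degree $2$ over $\QQ(\tau)$, so the Galois group of $f$ over $\QQ(a)$ contains $A_n$. By Hilbert's irreducibility theorem, there is an integer $a=\nu_0$ for which $f$ specializes to a separable polynomial $f_0$ whose Galois group over $\QQ$ contains $A_n$. By Chebotarev's theorem, we can fix a prime $\ell>2n$, not dividing $\nu_0^2+D$, such that $f_0\bmod\ell$ is the product of an irreducible cubic and distinct linear factors.

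The number $\tau$ in \eqref{defs} depends only on $s$ and $a/u^2$. Consequently
\begin{equation}\label{atell}
s\equiv s_0,\quad u\not\equiv0,\quad a\equiv\nu_0u^2\pmod\ell\quad\Longrightarrow\quad f\equiv f_0\pmod \ell.
\end{equation}
In this situation $\ell\nmid L$, because $f\bmod \ell$ is not a square.

\subsection{The quadratic form}
Let $\Pi$ be the product of $\ell$ and all odd primes up to $2n$. Put $\rho=0$ if $D\equiv3\bmod8$, and $\rho=m$ if $D\equiv7\bmod8$. In both cases $2^{\rho+2}-D\equiv1\bmod 8$, so this number is a square in $\ZZ_2$. Also, no prime divides both $0^2+D$ and $1^2+D$. By the Chinese remainder theorem, there is an integer $\nu\equiv\nu_0\bmod\ell$ such that
$$\nu^2+D=2^{\rho+2}c\qquad\text{with }\gcd(c,2\Pi)=1.$$
We substitute
$$a=2^{\rho+2}\Pi x+\nu u^2,\qquad s=s_0+2\ell j$$
into \eqref{defs}. This gives
$$v=2^\rho F(x,u^2),\qquad L=P(j)x+Q(j)u^2,$$
where
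$$F(x,y)=2^{\rho+2}\Pi^2x^2+2\Pi\nu xy+cy^2$$
and
$$P=2^{\rho+3}\Pi RS,\qquad Q=DR^2-S^2+2\nu RS.$$
The form $F$ is primitive and positive definite, and $F(x,1)$ is always odd. So Theorem \ref{xiao} applies to it. The polynomials $P$ and $Q$ are non-constant, and they have no common root because $R$ and $S$ have none.

\begin{lemma}\label{admissible}
If $F(x,u^2)$ is prime, then $\gcd(u,2\Pi)=1$ and $(x,u)$ is admissible.
\end{lemma}
\begin{proof}
If a prime $r$ divided both $u$ and $2\Pi a$, then $r^2$ would divide $F(x,u^2)$. Hence $\gcd(u,2\Pi a)=1$. For every $j$, the number $R$ is odd and $S$ is even, so $L$ is odd. By \eqref{atell}, $\ell\nmid L$.

Let $r\neq2,\ell$ be prime. As $j$ varies, $s$ runs through all classes modulo $r$. Since $r$ cannot divide both $n$ and $n-2$, \eqref{Svalues} shows that $S(s_1)\not\equiv0\bmod r$ for some $s_1\in\{0,4\}$. If $r\nmid u$, then $s\equiv s_1$ gives $L\equiv-S(s_1)^2u^2\not\equiv0\bmod r$. If $r\mid u$, then $r>2n$, $r\nmid a$, and $L\equiv2aRS\bmod r$. The right side is a non-zero polynomial in $s$ modulo $r$ of degree at most $2n-3$. It therefore does not vanish at every class.
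\end{proof}

\subsection{End of the proof}
Let $Y$ be large. If $B$ is a suitable constant multiple of $Y^{1/2}$, then $F(x,u^2)\leq Y$ implies $|x|\leq B$ and $u^2\leq B$. By Theorem \ref{xiao}, there are $\gg B^{3/2}/\log B$ pairs $(x,u)$ with $u\geq1$ for which $p=F(x,u^2)$ is a prime not exceeding $Y$. They are admissible by Lemma \ref{admissible}. We discard those with $u^2\leq B(\log B)^{-4}$ and those that are exceptional in Proposition \ref{average}. This removes $O(B^{3/2}(\log B)^{-2})$ pairs. A prime has a bounded number of representations by $F$, so the remaining pairs give $\gg Y^{3/4}/\log Y$ distinct primes $p$.

Fix a remaining pair, and choose $j\in(I,2I]$ such that $q=|L|$ is prime. Then $s\asymp(\log B)^C$ with $C\geq7$, and $a\ll u^2(\log B)^4$. From the degrees of $R$ and $S$ we get
$$L=Du^2s^{2n-2}\left(1+O\left(\frac{(\log B)^4}{s}\right)\right).$$
Thus $L=q$ is positive, and
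$$B(\log B)^{-4}<u^2<q\leq B(\log B)^{O(1)},\qquad p\gg u^4>B^2(\log B)^{-8}.$$
In particular $u<q<p$. The integers $m$, $\alpha+\beta$, $R$ and $S$ are non-zero and bounded by a power of $\log B$. Hence all hypotheses of Proposition \ref{criterion} hold. The splitting field $N$ of $f$ is totally real and is ramified exactly at $p$ and $q$. The ramification indices are $m$ and $2$, so the ramification is tame.

It remains to identify $\Gamma=\Gal(N/\QQ)\subset S_n$. By Minkowski's theorem, $\Gamma$ is generated by the inertia groups above $p$ and $q$. These consist of even permutations, since $n-1$ is odd and $k$ is even. So $\Gamma\subset A_n$. Next, $\Gamma$ contains a cycle of length $n-1$ and an element with no fixed point, so it is doubly transitive. By \eqref{atell}, a Frobenius element at $\ell$ is a $3$-cycle. A primitive group containing a $3$-cycle contains $A_n$, by Jordan's theorem. Hence $\Gamma=A_n$, and Theorem \ref{main} follows. \qed

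\subsection{Proof of the corollaries}
Every finite group embeds in $A_n$ for some multiple $n$ of $4$. Taking its fixed field in $N$ gives Corollary \ref{allgroups}.

For Corollary \ref{cover} we use the standard method for central embedding problems (see \cite[Chapters 2 and 9]{Serre}). Let $\varphi:\Gal(\overline\QQ/\QQ)\to A_n$ correspond to $N$. The obstruction to lifting $\varphi$ to $\widetilde A_n$ lies in $\Br(\QQ)[2]$. It vanishes at infinity and at every unramified prime. It also vanishes at $p$. Indeed, the local homomorphism factors through an extension of $\widehat\ZZ$ by a group of odd order, and such a group has $2$-cohomological dimension $1$. By the reciprocity law the obstruction vanishes at $q$ too, and hence globally. Any lift $\widetilde\varphi$ is surjective, because the extension does not split.

At each prime $r\neq p,q$, the lift $\widetilde\varphi$ is an unramified local lift times a character $\chi_r$ of order at most $2$, and almost all $\chi_r$ are unramified. Some Dirichlet character of order at most $2$ agrees with $\chi_r$ on inertia for every such $r$. After twisting by it, $\widetilde\varphi$ is unramified at all primes other than $p$ and $q$.

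The image of complex conjugation is central. Since $S$ is even and $R$ and $u$ are odd, \eqref{defs} gives $q\equiv D\equiv3\bmod4$. If this image is non-trivial, we twist once more by the character of $\QQ(\sqrt{-q})$, which is odd and has conductor $q$. The resulting field is totally real, contains $N$, and is ramified only at $p$ and $q$. \qed

\section{Overview of the proof of Proposition \ref{average}}
The remaining sections are independent of the notation of Section 2. We write $\LL=\log B$ and $L_j=P(j)x+Q(j)u^2$. Sums over $x$, $u$ and $j$ run over
$$|x|\leq B,\qquad 1\leq u\leq B^{1/2},\qquad I<j\leq2I,$$
and $r$ always denotes a prime.

\subsection{Two models for the primes}
For $h\in\ZZ$, let $\vartheta(h)=\log|h|$ if $|h|$ is prime, and $\vartheta(h)=0$ otherwise. For $t\geq 3$, let
$$\Lambda_t(h)=\prod_{r<t}\frac{r}{r-1}\mathbf 1_{r\nmid h}.$$
We take
$$w=\LL^7,\qquad I=w^\kappa,\qquad z=\exp(\LL^{1/20}),$$
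where $\kappa\geq 1$ is a large constant, so that $C=7\kappa$. The function $\Lambda_w$ is simple enough to be summed over the short range of $j$, while $\Lambda_z$ is a good approximation to $\vartheta$. All three functions are $O(\LL)$ at the arguments we use.

We need two standard facts. The first is the fundamental lemma of the sieve (see \cite[Chapter 6]{Opera}). Fix $d\geq1$. Suppose that for each $r<t$ we remove $\varrho(r)\leq\min(d,r-1)$ residue classes modulo $r$ from an interval of length $V=t^\lambda$, where $\lambda$ is large in terms of $d$. Then the number of integers left is
\begin{equation}\label{FL}
V\prod_{r<t}\left(1-\frac{\varrho(r)}{r}\right)\left(1+O_d\bigl(e^{-\lambda/2}+V^{-1/3}\bigr)\right).
\end{equation}
The second is that, for every $A>0$ and for $B\leq V\leq B^2$,
\begin{equation}\label{uniform}
\sup_{\theta\in\mathbb R}\ \Bigl|\sum_{|h|\leq V}(\vartheta-\Lambda_z)(h)\,e(\theta h)\Bigr|\ll_A V\LL^{-A},
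\end{equation}
where $e(\theta)=e^{2\pi i\theta}$. This is a form of the estimates of Vinogradov and Siegel--Walfisz. It follows, after discarding prime powers, from the bound
$$\|\Lambda-\Lambda_t\|_{U^2[V]}\ll_A(\log V)^{-A}+t^{-\delta}$$
recorded in \cite[\S 1]{TT}, which holds for $t\leq\exp((\log V)^{1/10})$ with an absolute constant $\delta>0$.

\subsection{Reduction to two correlation estimates}
For a pair $(j_1,j_2)$, write $P_i=P(j_i)$, $Q_i=Q(j_i)$ and $\Delta=P_1Q_2-P_2Q_1$. Call the pair \emph{good} if $P_1P_2\Delta\neq0$. The polynomials $P$ and $Q$ are linearly independent and have no common root. So for fixed $j_1$, $\Delta$ is a non-zero polynomial in $j_2$, and all but $O(I)$ pairs are good. We will prove that, uniformly over good pairs,
\begin{equation}\tag{A}\label{estA}
\sum_{x,u}(\vartheta-\Lambda_z)(L_{j_1})\,(\vartheta-\Lambda_z)(L_{j_2})\ll B^{3/2}\LL^{-4}
\end{equation}
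and
\begin{equation}\tag{B}\label{estB}
\sum_{x,u}(\Lambda_z-\Lambda_w)(L_{j_1})\,(\Lambda_z-\Lambda_w)(L_{j_2})\ll B^{3/2}\LL^{-4}.
\end{equation}
Assume these for now. For the other pairs we use the trivial bound $O(B^{3/2}\LL^2)$. Since $I\geq\LL^7$, expanding the squares and applying the triangle inequality gives
\begin{equation}\label{variance}
\sum_{x,u}\Bigl|\sum_j(\vartheta-\Lambda_w)(L_j)\Bigr|^2\ll I^2B^{3/2}\LL^{-4}.
\end{equation}

Let $d$ be the larger of the degrees of $P$ and $Q$. If $(x,u)$ is admissible, then the polynomial $j\mapsto L_j$ has at most $\min(d,r-1)$ zeros modulo each prime $r$. If $\kappa$ is large enough in terms of $d$, then \eqref{FL} gives
$$\sum_j\Lambda_w(L_j)\gg I(\log w)^{-d}\gg I\LL^{-1},$$
uniformly in $(x,u)$. An admissible pair for which no $|L_j|$ is prime therefore contributes $\gg I^2\LL^{-2}$ to \eqref{variance}. Hence there are $O(B^{3/2}\LL^{-2})$ such pairs. This proves Proposition \ref{average}, subject to \eqref{estA} and \eqref{estB}.

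\section{Proof of estimate (A)}
Let $K$ be a fixed power of $\LL$ such that $|L_j|\leq KB$ throughout our ranges. Define
$$g(\theta)=\sum_{|h|\leq KB}(\vartheta-\Lambda_z)(h)e(-\theta h),\qquad \Phi(\theta)=\sum_xe(\theta x),\qquad \Psi(\theta)=\sum_ue(\theta u^2).$$
The left side of \eqref{estA} equals
\begin{equation}\label{integral}
\int_0^1\!\!\int_0^1g(\theta_1)g(\theta_2)\,\Phi(P_1\theta_1+P_2\theta_2)\,\Psi(Q_1\theta_1+Q_2\theta_2)\,d\theta_1\,d\theta_2.
\end{equation}
We have
$$\int_0^1|g|^2\ll KB\LL^2,\qquad\int_0^1|\Phi|\ll\LL,\qquad\int_0^1|\Psi|^4\ll B\LL.$$
The last bound is the classical count of solutions of $u_1^2+u_2^2=u_3^2+u_4^2$. Put $\eta=K^{-1}\LL^{-7}$, and split \eqref{integral} according to whether the factor $\Psi$ has absolute value at most $\eta B^{1/2}$.

Where it does, we use $|g(\theta_1)g(\theta_2)|\leq|g(\theta_1)|^2+|g(\theta_2)|^2$. In each term we first integrate $|\Phi|$ over the variable that does not appear in $g$. As $P_1$ and $P_2$ are non-zero integers, this part contributes
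$$\ll\eta B^{1/2}\cdot KB\LL^2\cdot\LL=B^{3/2}\LL^{-4}.$$

On the remaining part we bound both factors $g$ by \eqref{uniform}, and we use $|\Psi|\leq(\eta B^{1/2})^{-3}|\Psi|^4$. Since $\Delta\neq0$, the map
$$(\theta_1,\theta_2)\mapsto(P_1\theta_1+P_2\theta_2,\ Q_1\theta_1+Q_2\theta_2)$$
is a surjective endomorphism of $(\mathbb R/\ZZ)^2$, so it preserves Haar measure. This part therefore contributes
$$\ll_A(KB\LL^{-A})^2\cdot\LL\cdot(\eta B^{1/2})^{-3}\cdot B\LL=B^{3/2}K^5\LL^{23-2A}.$$
Taking $A$ large proves \eqref{estA}. \qed

\section{Proof of estimate (B)}
Because $P$ and $Q$ have no common root, $\gcd(P(j),Q(j))$ divides a fixed non-zero integer. For large $B$ it thus has no prime factor $r\geq w$.

The integer $P_1P_2$ has $O(\LL)$ prime factors. So only $O(B^{1/2}\LL/w)$ values of $u$ share a prime factor $r\geq w$ with it. These values contribute $O(B^{3/2}\LL^3/w)=O(B^{3/2}\LL^{-4})$ to \eqref{estB}.

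Fix any other $u$. For $r\geq w$, each $L_{j_i}$ vanishes modulo $r$ for at most one class of $x$. Let $t_1,t_2\in\{w,z\}$. By \eqref{FL} with $d=2$ and $\lambda\geq\LL^{19/20}$,
\begin{equation}\label{local}
\sum_x\Lambda_{t_1}(L_{j_1})\Lambda_{t_2}(L_{j_2})=2B\prod_{r<z}\sigma_r+O(B\LL^{-4}),
\end{equation}
where $\sigma_r$ is the mean over $x\bmod r$ of
$$\prod_{i\,:\,r<t_i}\frac{r}{r-1}\mathbf 1_{r\nmid L_{j_i}}.$$
If some prime removes every class of $x$, then the sum and the product in \eqref{local} are both zero, so the formula holds in that case too.

The factors with $r<w$ do not depend on $t_1$ and $t_2$, and their product is $O((\log w)^2)=O(\LL)$. If $r\geq w$ and $r\nmid P_1P_2\Delta u$, then $L_{j_1}$ and $L_{j_2}$ each vanish on exactly one class of $x$, and the two classes differ. Hence $\sigma_r=1+O(r^{-2})$. There are $O(\LL)$ other primes $r\geq w$, and for them $\sigma_r=1+O(1/r)$. It follows that
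$$\prod_{w\leq r<z}\sigma_r=1+O(\LL/w)$$
for each choice of $(t_1,t_2)$.

The sum over $x$ in \eqref{estB} is the alternating sum of the four expressions \eqref{local}. Their main terms cancel, leaving $O(B\LL^2/w+B\LL^{-4})=O(B\LL^{-4})$. Summing over $u$ proves \eqref{estB}, and with it Proposition \ref{average}. \qed

\end{document}
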